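\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bfe}{\mathbf e_1}
\newcommand{\bd}{\mathbf d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp stability and instability for trains of Lamb dipoles}
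\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Jeong and Yao proved that a finite sum of distant Lamb dipoles with strictly ordered speeds is stable among nonnegative vorticities on the half-plane. We remove their assumptions on the mass, the maximum and the support of the vorticity, and we prove a quantitative bound with optimal dependence on the separations and on the speed differences. For two dipoles at distance $D$, we find the sharp threshold, of order $1/D$, that the speed difference must exceed. Below it the dipoles attract each other and stability fails, so strict ordering is necessary as well as sufficient. We also prove stability of countably infinite sums under a lacunarity condition on the speeds.
\end{abstract}

\maketitle

\section{Introduction}

We study nonnegative solutions of the Euler equation in $\R^2_+=\{x_2>0\}$,
\begin{equation}\label{euler}
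\rd_t\om+u\cdot\nb\om=0,\qquad u=u[\om]:=(\rd_2G\om,-\rd_1G\om),
\end{equation}
where $G$ is the inverse of the Dirichlet operator $-\Delta$. Besides the enstrophy $\nrm{\om}_2^2$, the relevant conserved quantities are the impulse and the energy,
\[
\mu[\om]=\int x_2\,\om\,dx,\qquad E[\om]=\frac12\int\om\,G\om\,dx .
\]
All three are finite on the space $X$ with norm
\[
\nrm{f}_X=\nrm f_2+\nrm f_*,\qquad \nrm f_*=\int x_2|f|\,dx .
\]
By a \emph{solution} we mean a nonnegative $\om\in L^\infty_{loc}([0,\infty);X)$, weakly continuous with values in $L^2$, whose odd extension in $x_2$ satisfies \eqref{euler} in distributions. Every nonnegative $\om_0\in X$ is the initial value of a solution \cite[Proposition B.1]{ACJ}. If also $\om_0\in L^1\cap L^\infty$, the Yudovich solution is one. Our results apply to every solution.

\subsection{Trains of dipoles and the main results}

Let $J_m$ be the Bessel functions and $c_L$ the first positive zero of $J_1$. The Lamb dipole of speed $V$ and radius $R$ is, in polar coordinates,
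\[
\om^{V,R}=\frac VR\,\frac{-2c_L}{J_0(c_L)}\,J_1\Big(\frac{c_Lr}{R}\Big)\sin\theta\ \one_{\{r<R\}} .
\]
The function $\om^{V,R}(x-Vt\bfe)$ solves \eqref{euler}, and
\[
C_L\nrm{\om^{V,R}}_2=V,\qquad \mu[\om^{V,R}]=\pi VR^2,\qquad\text{where } C_L:=(\sqrt\pi c_L)^{-1}.
\]
Given speeds $V_i$, radii $R_i$ and positions $p=(p_1,\dots,p_N)$, put
\[
W_p=\sum_{i=1}^N\om^{V_i,R_i}(\cdot-p_i\bfe),\qquad \cO=\{W_q:q\in\R^N\}.
\]
Distances to $\cO$ are taken in $X$. We call the train \emph{stable} if for each $\eps>0$ there are $\delta_0,D_0>0$ such that the conditions $\bar p_i-\bar p_{i+1}\ge D_0$ and $\nrm{\om_0-W_{\bar p}}_X\le\delta_0$ imply $\dist(\om(t),\cO)\le\eps$ for all $t\ge0$.

Abe, Jeong and Yao \cite[Theorem A]{AJY} proved this for $V_1>\dots>V_N$, for data obeying a given bound on $\nrm{\om_0}_{L^1\cap L^\infty}$ and on $|\supp\om_0|$. They also located the dipoles up to an error $C\eps^{1/2}(1+t)$. Their $\delta_0$ and $D_0$ depend on that bound and come from a compactness argument.

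To state our version, we use a variant of the distance that Li, Song and Zhou \cite{LSZ} introduced for one dipole:
\[
\bd(\om,p)=\nrm{\om-W_p}_X+\Big(\int x_2\min\{1,\dist(x,\supp W_p)\}\,\om\,dx\Big)^{1/2}.
\]
The second term is at most $\nrm{\om-W_p}_X^{1/2}$, and it vanishes for perturbations supported in the dipoles.

\begin{mainthm}[Quantitative stability in $X$]\label{thmA}
For $N\ge2$ and $M\ge1$ there is $C=C(N,M)$ with the following property. Let $V_i,R_i\in[M^{-1},M]$, $V_1>\dots>V_N$ and $\bar p_1>\dots>\bar p_N$. Let $\om$ be a solution, and set
\[
\delta=\bd(\om_0,\bar p),\qquad \gamma=\sum_{i=1}^{N-1}\frac1{(V_i-V_{i+1})(\bar p_i-\bar p_{i+1})^2}.
\]
If $C(\delta+\gamma)\le\min_i(V_i-V_{i+1})$, then there is $p\in C^1([0,\infty);\R^N)$ with $|p(0)-\bar p|\le C\delta$ and
\begin{equation}\label{mainest}
\bd(\om(t),p(t))+\max_i|\dot p_i(t)-V_i|\le C(\delta+\gamma)\qquad\text{for all }t\ge0 .
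\end{equation}
If moreover $\om_0=W_{\bar p}$, then $\liminf_{t\to\infty}\dist(\om(t),\cO)\ge\gamma/C$.
\end{mainthm}

For fixed speeds one may therefore take $\delta_0\sim\eps^2$ and $D_0\sim\eps^{-1/2}$, and this order of $D_0$ is optimal. The error in the positions becomes $C\eps(1+t)$.

For two unperturbed dipoles at distance $D$, the hypothesis of Theorem~\ref{thmA} says that $(V_1-V_2)D$ is large. The next result identifies the critical value of this product.

\begin{mainthm}[The escape threshold]\label{thmB}
There is a universal constant $m_L>0$ with the following property. Let $N=2$, $V_i,R_i\in[M^{-1},M]$, $\sigma>0$, and
\[
\Theta=\Big(\frac{2\pi}{m_L}V_1V_2(R_1^2+R_2^2)\Big)^{1/2}.
\]
There is $C=C(M,\sigma)$ such that, whenever $D=\bar p_1-\bar p_2\ge C$ and $\delta=\bd(\om_0,\bar p)\le(CD)^{-1}$:
\begin{enumerate}
\item[(i)] if $(V_1-V_2)D\ge\Theta+\sigma$, then \eqref{mainest} holds for some $C^1$ curve $p$;
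\item[(ii)] if $(V_1-V_2)D\le\Theta-\sigma$, then $\dist(\om(t),\cO)\ge1/C$ at some time $t\le CD^2$.
\end{enumerate}
Statement {\rm(ii)} also holds for two adjacent dipoles in a train of any length $N$, with $C=C(N,M,\sigma)$, if all the other gaps $\bar p_i-\bar p_{i+1}$ are at least $D^3$.
\end{mainthm}

Theorems \ref{thmA} and \ref{thmB} show that \emph{a finite train is stable if and only if $V_1>\dots>V_N$.} It was noted in \cite{AJY} that a strictly faster dipole cannot be placed behind a slower one. Part (ii) also covers equal speeds, and correctly ordered speeds that are too close.

Stability of countably many dipoles was raised as an open problem in \cite[\S1.3.1]{AJY}. We prove it under a condition on the speeds.

\begin{mainthm}[Infinite trains]\label{thmC}
Let $N=\infty$, $V_1>V_2>\dots>0$, $R_i>0$ and $\sum_iV_iR_i^2<\infty$. Assume that
\begin{equation}\label{lac}
\sum_{i>n}V_i^2\le\frac49V_n^2\qquad\text{for infinitely many }n .
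\end{equation}
For every $\eps>0$ there is $D>0$ such that, if $\bar p_i-\bar p_{i+1}\ge R_i+R_{i+1}+D$ for all $i$ and $\nrm{\om_0-W_{\bar p}}_X\le1/D$, then
\[
\nrm{\om(t)-W_{p(t)}}_X\le\eps,\qquad |p_i(0)-\bar p_i|+|\dot p_i(t)-V_i|\le\eps\qquad(t\ge0,\ i\ge1)
\]
for some $C^1$ functions $p_i$.
\end{mainthm}

\begin{remark} We comment on the scope of these results.
\begin{itemize}
\item Theorem~\ref{thmC} applies, for example, to $V_i=R_i=2^{-i}$, where $W_{\bar p}\in L^1\cap L^\infty$. A small perturbation in $X$ can erase all dipoles beyond some index. Accordingly, the proof follows any prescribed finite number of dipoles individually and treats the others as a remainder.
\item We do not know whether \eqref{lac} can be replaced by $\sum V_i^2<\infty$. It is used to prevent the tail of the train from forming a vortex that overtakes the $n$-th dipole.
\item Estimate \eqref{mainest} is linear in $\bd$. We do not claim that the resulting square root in the norm of $X$ is optimal.
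\item The constant $m_L$ is defined in \eqref{mL} by a linear problem on the half-disk. We do not compute its numerical value.
\end{itemize}
\end{remark}

\subsection{Ideas of the proof}

\subsubsection{One estimate for arbitrary speeds}
Let $d(t)$ be the smallest gap between the dipoles and let $\Lambda(t)=\int_0^td^{-3}$. Proposition~\ref{key} shows that, for any order of the speeds,
\[
c\Lambda(t)-C\delta\le\dist(\om(t),\cO)\le C(\Lambda(t)+\delta)
\]
as long as $\Lambda$ is small. Theorems \ref{thmA} and \ref{thmB} are thus reduced to the question of whether $\Lambda$ stays small.

\subsubsection{Fluxes without a velocity bound}
As in \cite{AJY}, we cut the solution along moving borders. We also use their observation that much less energy than impulse crosses a border. Their Lagrangian estimates need $u\in L^\infty$, which is not available in $X$. We use smooth cutoffs instead, and an almost monotone sum of localized functionals in the manner of Martel, Merle and Tsai \cite{MMT}. The enstrophy is truncated at a fixed height, so that the part of its flux with the wrong sign is controlled by the flux of impulse. A commutator decomposition bounds the nonlocal terms.

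The leading interaction term cancels in each localized functional, and this gives the sharp rate. A cancellation of this kind between energy and impulse was used by Min \cite{Min} for a symmetric head-on collision.

\subsubsection{Attraction}
The rear dipole transfers impulse to the front one at a rate proportional to $d^{-3}$. Within the Lamb family the speed depends only on the enstrophy, so one might expect this transfer to be harmless. However, each dipole nearly keeps its distribution function, and is therefore pushed off the Lamb family. We show that, up to a time derivative, a dipole which gains impulse slows down proportionally. To leading order this gives the attractive law $\ddot d=-\Theta^2d^{-3}$, whose escape speed from distance $D$ is $\Theta/D$.

\subsection{Earlier work}
The variational characterization of the Lamb dipole is due to Burton \cite{Bu} and Abe--Choi \cite{AC}. Orbital stability of one dipole was proved in \cite{AC}, extended to $X$ in \cite{ACJ}, and made quantitative in \cite{LSZ} by Weinstein's method \cite{We}. Lemmas \ref{spec}(a) and \ref{coerc} below are versions of the coercivity estimates of \cite{LSZ}; we include short proofs. Sign-changing perturbations of one dipole, which we do not consider, are treated in \cite{ACJQ}.

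For several dipoles, the closest work is \cite{AJY}. Two mirror-image dipoles are studied in \cite{CJY} when they recede, and in \cite{Min} when they approach. For point vortex pairs, the alternative between escape and leapfrogging is classical \cite{Lo}. The question about infinite trains is motivated by the large-time theory of \cite{ILN}, which allows countably many asymptotic speeds.

\subsection{Organization}
Section \ref{s2} contains kernel bounds, identities for solutions and coercivity estimates. We set up the bootstrap in \S\ref{s3}, derive its consequences in \S\ref{s4}, and close it in \S\ref{s5}, where Theorem~\ref{thmA} is proved. Theorems \ref{thmB} and \ref{thmC} are proved in \S\ref{s6} and \S\ref{s7}.

\section{Preliminaries}\label{s2}

Spatial integrals are over $\R^2_+$, and $\bar y=(y_1,-y_2)$. Speeds and radii lie in $[M^{-1},M]$. Positive constants $c,C$ may depend on $N$, $M$ and an upper bound for $\nrm{\om_0}_X$, but not on time. In Theorems \ref{thmA} and \ref{thmB} this upper bound depends only on $N$ and $M$.

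\subsection{Kernel bounds}
The kernel of $G$ is $G(x,y)=\frac1{2\pi}\log\frac{|x-\bar y|}{|x-y|}=\frac1{4\pi}\log\big(1+\frac{4x_2y_2}{|x-y|^2}\big)$, and
\begin{equation}\label{ker}
|\nb_xG|=\frac{y_2}{\pi|x-y||x-\bar y|},\qquad
\rd_{x_1}G=-\frac{2(x_1-y_1)x_2y_2}{\pi|x-y|^2|x-\bar y|^2},\qquad
|\nb_x^2G|\le\frac{Cy_2}{|x-y|^3}.
\end{equation}
Together with $\log(1+z)\le z/\sqrt{1+z}$, this gives
\begin{equation}\label{kdef}
G+x_2|\nb_xG|+|x_1-y_1||\rd_{x_1}G|\le Ck,\qquad k(x,y):=\frac{x_2y_2}{|x-y||x-\bar y|}\le\frac{x_2y_2}{|x-y|^2}.
\end{equation}
Since $|\nb_xG|\le\min\{|x-y|^{-1},y_2|x-y|^{-2}\}$, we also have
\begin{equation}\label{far}
|u[g](x)|\le\frac{\nrm g_*}{\dist(x,\supp g)^2},\qquad \nrm{u[g]}_\infty\le C\nrm g_\infty^{2/3}\nrm g_*^{1/3}.
\end{equation}
Put $\cH g(x)=\int\frac{y_2}{|x-\bar y|}|g(y)|\,dy$.

\begin{lemma}\label{basic}
For $g\in X$,
\begin{equation}\label{basic1}
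\iint k\,|g(x)||g(y)|+\nrm{u[g]}_2^2+\nrm{Gg}_\infty^2+\nrm{\cH g}_\infty^2\le C\nrm g_2\nrm g_* ,
\end{equation}
and $\nrm{u[g]}_{H^1}\le C\nrm g_X$. If $Y$ is a bounded Lipschitz vector field with $Y_1=0$ on $\{x_2=0\}$, then
\begin{equation}\label{stress}
\Big|\int\big(f\,u[g]+g\,u[f]\big)\cdot Y\Big|\le C\nrm{\nb Y}_\infty\nrm f_X\nrm g_X .
\end{equation}
\end{lemma}

\begin{proof}
We have $k\le\sqrt{x_2y_2}/|x-y|$. By the Hardy--Littlewood--Sobolev and H\"older inequalities, the double integral is at most $C\nrm{x_2^{1/2}g}_{4/3}^2\le C\nrm g_2\nrm g_*$. This also bounds $\nrm{u[g]}_2^2=2E[g]$, while $\nrm{\nb u[g]}_2=\nrm g_2$.

The kernels of $G$ and $\cH$ are at most $C\min\{z^{1/3},z\}$, where $z=y_2/|x-y|$. Splitting at $|x-y|=r$ and using H\"older's inequality gives
\[
|Gg|+\cH g\le Cr^{1/3}\nrm g_*^{1/3}\nrm g_2^{2/3}+Cr^{-1}\nrm g_* .
\]
The choice $r^2=\nrm g_*/\nrm g_2$ completes the proof of \eqref{basic1}.

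For $u=u[g]$ one has
\[
gu_1=\rd_1(u_1u_2)+\tfrac12\rd_2(u_2^2-u_1^2),\qquad gu_2=\tfrac12\rd_1(u_2^2-u_1^2)-\rd_2(u_1u_2).
\]
Integrate by parts against $Y$. The boundary terms vanish because $Y_1=u_2=0$ there. Polarization gives \eqref{stress}.
\end{proof}

In \S\ref{s7} we also use the sharp energy inequality (\cite[\S2]{AJY}, \cite[Theorem 1.4]{ACJ}):
\begin{equation}\label{sharp}
E[g]\le C_L\nrm g_2\nrm g_*\qquad(0\le g\in X).
\end{equation}

\subsection{Localized conservation laws}

\begin{lemma}\label{laws}
Every solution belongs to $C([0,\infty);X)$ and conserves its impulse and its distribution function. Let $\chi(t,x_1)$ be $C^1$ and bounded together with its first derivatives, and set
\[
D_t\chi=\rd_t\chi+u_1\rd_1\chi,\qquad \cC[g]=\nb G(\chi g)-\chi\nb Gg .
\]
If $b$ is Lipschitz and $|b(s)|\le Cs^2$, then
\begin{align}
\frac d{dt}\int\chi\,b(\om)&=\int D_t\chi\;b(\om),\label{lawb}\\
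\frac d{dt}\mu[\chi\om]&=\int D_t\chi\;x_2\om+\frac12\int\om\,\cC_1[\om],\label{lawmu}\\
\frac d{dt}E[\chi\om]&=\int D_t\chi\;\om\,G(\chi\om)+\int\chi\om\,u\cdot\cC[\om].\label{lawE}
\end{align}
\end{lemma}

\begin{proof}
We use the following result of DiPerna and Lions \cite[\S II]{DL}. An $L^\infty_tL^2$ solution of a transport equation with divergence-free velocity in $L^\infty_tH^1(\R^2)$ is continuous in $L^2$, and every Lipschitz function of it solves the same equation. In particular, $\om$ and $b(\om)$ may be tested against compactly supported Lipschitz functions on the closed half-plane.

By Lemma~\ref{basic}, the functions $b(\om)$, $|u|b(\om)$, $|u|\om$ and $x_2|u|\om$ are bounded in $L^1$, locally in time. Hence spatial cutoffs can be removed in the test functions $\chi$ and $x_2\chi$. This proves \eqref{lawb}, and \eqref{lawmu} with last term $\int\chi\om u_2$. That term equals $\frac12\int\om\cC_1[\om]$ because $\rd_1G$ is antisymmetric. The choice $\chi=1$ gives the conservation laws, and Scheff\'e's lemma then gives continuity in $X$.

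Let $f=\chi\om$. For $g\in C_c^\infty(\R^2_+)$, testing with $\chi Gg$ gives
\[
\int(f(t)-f(s))\,Gg=\int_s^t\!\!\int\big(D_t\chi\;\om\,Gg+f\,u\cdot\nb Gg\big).
\]
By Lemma~\ref{basic} and $H^1\subset L^4$, both sides are continuous in $g\in X$. Take $g=\frac12(f(t)+f(s))$, divide by $t-s$ and let $s\to t$. Since $u\cdot\nb G\om=0$, we obtain \eqref{lawE}.
\end{proof}

\subsection{Coercivity near one dipole}
Let $\bar\om=\om^{V,R}$, $B=\{x\in\R^2_+:|x|<R\}$ and $\lambda=c_L^2/R^2$. We recall that
\begin{equation}\label{lambeq}
\bar\om=\lambda(G\bar\om-Vx_2)\ \text{ in }B,\qquad G\bar\om=\frac{\mu[\bar\om]\,x_2}{\pi|x|^2}\ \text{ outside }B .
\end{equation}
Define $F[f]=\frac1{2\lambda}\nrm f_2^2+V\mu[f]-E[f]$ and $h=Vx_2(1-R^2/|x|^2)_+$. By \eqref{lambeq}, for $f=\bar\om+w$,
\begin{equation}\label{expand}
F[f]-F[\bar\om]=\int hf+\frac1{2\lambda}\nrm w_2^2-E[w].
\end{equation}
Let $L=\lambda^{-1}-\one_BG\one_B$, acting on $L^2(B)$ with inner product $\ip{\cdot,\cdot}$. It is a compact perturbation of $\lambda^{-1}$. Hence its quadratic form is coercive on every closed subspace on which it is positive definite.

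\begin{lemma}\label{spec}
{\rm(a)} If $\ip{f,x_2}=0$, then $\ip{Lf,f}\ge0$, with equality only for multiples of $\rd_1\bar\om$.

{\rm(b)} If $f$ is even in $x_1$ and $\ip{f,1}=\ip{f,\bar\om}=0$, then $\ip{Lf,f}\ge c\nrm f_2^2$.
\end{lemma}

\begin{proof}
The positive compact operator $\one_BG\one_B$ preserves the modes $\sin m\theta$, $m\ge1$. In such a mode, an eigenfunction with eigenvalue $\kappa^{-2}$ is a multiple of $J_m(\kappa r)\sin m\theta$. Matching it in $C^1$ with a multiple of $r^{-m}\sin m\theta$ at $r=R$ gives $J_{m-1}(\kappa R)=0$. The only zeros of $J_0,J_1,\dots$ in $(0,c_L]$ are the first zero of $J_0$ and the zero $c_L$ of $J_1$. So $L$ has exactly one negative direction, and its kernel is spanned by $\rd_1\bar\om$.

By \eqref{lambeq}, $L\bar\om=-Vx_2$ and $\ip{L\bar\om,\bar\om}<0$. A function $f\perp x_2$ is $L$-orthogonal to $\bar\om$, so $\ip{Lf,f}\ge0$. If equality holds, then $f$ minimizes the form on $x_2^\perp$, and $Lf=ax_2$ for some $a$. Pairing with $\bar\om$ gives $a=0$. This proves (a).

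For (b), let $\Sigma=\rd_R\om^{V,R}$, which is even in $x_1$. Scaling gives $\ip{\Sigma,\bar\om}=0$, $\ip{\Sigma,1}>0$ and $\ip{\Sigma,x_2}>0$. Differentiating \eqref{lambeq} in $R$ shows that $L\Sigma$ is a multiple of $\bar\om$. Write $f=a\Sigma+f'$ with $f'\perp x_2$. Then $f'\perp\bar\om$, so $\ip{Lf,f}=\ip{Lf',f'}\ge0$. Equality forces $f'=0$, by (a) and parity, and then $a=0$ because $f\perp1$.
\end{proof}

Fix $Z\in C_c^\infty(B)$ with $\ip{Z,\rd_1\bar\om}\ne0$. We choose it once for $V=R=1$ and rescale.

\begin{lemma}\label{coerc}
Let $f=\bar\om+w\ge0$, with $\nrm w_X$ sufficiently small and $\int wZ=0$. Put $a^2=\nrm w_X^2+\int hf$. Then
\begin{equation}\label{outer}
\nrm{w\one_{B^c}}_*\le Ca^{4/3}
\end{equation}
and $F[f]-F[\bar\om]\ge ca^2-C\mu[w]^2$.
\end{lemma}

\begin{proof}
Splitting $B^c$ at $|x|=R+s$ gives $\nrm{w\one_{B^c}}_*\le Cs^{1/2}a+Ca^2/s$ for $0<s\le1$. The choice $s=a^{2/3}$ proves \eqref{outer}.

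If $\int hf\ge C_1\nrm w_X^2$ with $C_1$ large, the second claim follows from \eqref{expand} and \eqref{basic1}. Otherwise $a\le C\nrm w_X$, and then \eqref{outer} gives $a\le C\nrm w_2$. Moreover, by \eqref{outer} and \eqref{basic1},
\[
E[w]=E[w\one_B]+O(a^{13/6}),\qquad \mu[w\one_B]=\mu[w]+O(a^{4/3}).
\]
By Lemma~\ref{spec}(a), $L$ is coercive on $\{x_2,Z\}^\perp$. Hence $\ip{Lw,w}\ge c\nrm{w\one_B}_2^2-C\mu[w\one_B]^2$. Inserting these bounds in \eqref{expand} proves the claim for small $a$.
\end{proof}

\section{Smooth Decomposition and Bootstrap Assumptions}\label{s3}

\subsection{Borders}
Put $v=1/(2M)$, $A=2\max_i\nrm{\om^{V_i,R_i}}_\infty$ and $\beta(s)=\min\{s,A\}^2$. Fix $0\le\vartheta\in C_c^\infty((\frac25,\frac35))$ with $\int\vartheta^4=1$, and let $\Phi(s)=\int_{-\infty}^s\vartheta^4$.

Let $p_-(t)<p_+(t)$ be $C^1$ curves with $v\le\dot p_\pm\le1/v$ and $\ell:=p_+-p_-\ge1$. The \emph{border} between them is the cutoff $\phi$ given by
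\[
\phi=\Phi\Big(\frac{x_1-p_-}{\ell}\Big),\qquad \phi':=\rd_1\phi=\frac{\zeta^2}\ell,\qquad \zeta=\vartheta^2\Big(\frac{x_1-p_-}{\ell}\Big).
\]
Where $\phi'\neq0$, the ratio $-\rd_t\phi/\phi'$ is a convex combination of $\dot p_-$ and $\dot p_+$. In particular,
\begin{equation}\label{phit}
v\phi'\le-\rd_t\phi\le v^{-1}\phi' .
\end{equation}
To a border we attach the strip $S=\{p_-+\ell/4<x_1<p_+-\ell/4\}$ and the quantities
\[
e=\nrm{\om\one_S}_X,\qquad P=\int\phi'x_2\om,\qquad Q=\int\phi'\beta(\om).
\]
Thus $P$ and $Q$ measure the fluxes of impulse and of truncated enstrophy.

\subsection{Positions and pieces}
Let $W_i=\om^{V_i,R_i}(\cdot-p_i\bfe)$, $\bar\mu_i=\pi V_iR_i^2$ and $\lambda_i=c_L^2/R_i^2$. Let $B_i,h_i,Z_i$ be the objects of \S\ref{s2} for this dipole, translated by $p_i\bfe$. We define $p_i(t)$ by
\begin{equation}\label{orth}
\int(\om(t)-W_i)Z_i=0 .
\end{equation}
The derivative of the left side in $p_i$ is $-\int\om\,\rd_1Z_i$. It is bounded away from zero when $\om$ is close to $W_i$ in $L^2(B_i)$. So if $\om_0$ is $\delta$-close in $L^2$ to $W_{\bar p}$ near the dipoles, we can solve \eqref{orth} with $|p(0)-\bar p|\le C\delta$. The implicit function theorem continues $p$ as a $C^1$ curve while this closeness persists.

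For $1\le i<N$, let $\phi_i$ be the border between $p_{i+1}$ and $p_i$, with quantities $\ell_i,S_i,e_i,P_i,Q_i$. Set $\phi_0=0$. In \S\ref{s5} and \S\ref{s6} we set $\phi_N=1$. In \S\ref{s7}, $\phi_N$ will be the border between an auxiliary curve $p_{N+1}$ and $p_N$. Section~\ref{s4} covers both cases. For a constant $\phi_i$ we set $e_i=P_i=Q_i=0$ and $\ell_i=\infty$. Define
\begin{gather*}
\chi_i=\phi_i-\phi_{i-1},\qquad w_i=\chi_i\om-W_i,\qquad \mu_i=\mu[\chi_i\om],\qquad \eta=\nrm{\om-W_p}_X,\\
\cN^2=\sum_{i=1}^N\Big(\nrm{w_i}_X^2+\int h_i\chi_i\om\Big),\qquad d=\min_i\ell_i,\\
\Lambda(t)=\int_0^td^{-3},\qquad I(t)=\int_0^t\sum_i(P_i+Q_i).
\end{gather*}

\subsection{Bootstrap assumptions}
For a small constant $\eps_0$, we assume on an interval $[0,T]$ that
\begin{equation}\label{B}\tag{B}
\cN+\max_ie_i\le\eps_0,\qquad d\ge1/\eps_0 .
\end{equation}
The strips $S_j$ then avoid the dipoles, so $e_j\le\eta$. Also $\chi_i=1$ within distance $d/3$ of $B_i$. No order of the speeds is assumed.

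\section{Estimates under the Bootstrap Assumptions}\label{s4}

\subsection{Speeds}

\begin{lemma}\label{speed}
Under \eqref{B}, $|\dot p_i-V_i|\le C(\cN+d^{-2})$ for $1\le i\le N$.
\end{lemma}

\begin{proof}
Differentiating \eqref{orth} gives
\[
(\dot p_i-V_i)\int\om\,\rd_1Z_i=\int\om\,(u-V_i\bfe)\cdot\nb Z_i .
\]
On $B_i$ we have $\om=W_i+w_i$ and, by \eqref{far}, $u=u[W_i]+u[w_i]+O(d^{-2})$. The term $\int W_i(u[W_i]-V_i\bfe)\cdot\nb Z_i$ vanishes because $W_i$ is a traveling wave. The other terms are $O(\cN+d^{-2})$.
\end{proof}

For small $\eps_0$ it follows that $v\le\dot p_i\le1/v$, so that \eqref{phit} applies.

\subsection{Fluxes through a border}
The next two lemmas concern an arbitrary border. They do not require $e$ to be small.

\begin{lemma}\label{weighted}
For $g\in X$,
\[
\nrm{\zeta Gg}_\infty^2+\nrm{\zeta u[g]}_2^2+\nrm{\cH(\zeta g)}_\infty^2\le C\nrm g_X\int(\zeta^2+\ell^{-2})\,x_2|g| .
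\]
\end{lemma}

\begin{proof}
The weight $\tilde\zeta=\zeta+\ell^{-1}$ satisfies $\tilde\zeta(x_1)\le C(1+|x_1-y_1|)\tilde\zeta(y_1)$. For $n\in\mathbb Z$ and $n\le x_1<n+1$, split $g$ into $g_n=g\one_{\{n-1\le y_1<n+2\}}$ and $g-g_n$. By \eqref{basic1}, the parts $g_n$ contribute at most $C\nrm g_2\sum_n\tilde\zeta(n)^2\nrm{g_n}_*$ to the left side. This is bounded by the right side.

In the remaining parts $|x_1-y_1|\ge1$. We claim that each of the three norms is then at most $C\int\tilde\zeta\,y_2|g|$; the lemma follows by the Cauchy--Schwarz inequality. For $\cH$ the claim is immediate. For $G$ it follows from $G\le Cy_2/|x-y|$. For $u$, use Minkowski's inequality, $|\nb_xG|\le y_2|x-y|^{-2}$, and
\[
\int_{|x_1-y_1|\ge1}\frac{\zeta(x_1)^2}{|x-y|^4}\,dx\le C\int_1^\infty\Big(\zeta(y_1)^2+\min\{1,s/\ell\}^4\Big)\frac{ds}{s^3}\le C\tilde\zeta(y_1)^2 .
\]
Here we used that $\zeta^{1/2}$ is bounded and has Lipschitz constant $C/\ell$.
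\end{proof}

\begin{lemma}\label{flux}
If $\ell$ is sufficiently large, then
\begin{align}
\iint\phi'(x_1)\,k(x,y)\,\om(x)\om(y)&\le Ce(P+\ell^{-3}),\label{f1}\\
\int\om|u|\big(\phi'\,G\om+\ell^{-1}\zeta\,\cH(\zeta\om)\big)&\le Ce(P+\ell^{-3}),\label{f2}\\
\int\phi'|u|\,\beta(\om)&\le\frac v2Q+Ce(P+\ell^{-3}).\label{f3}
\end{align}
\end{lemma}

\begin{proof}
Let $m(x,y)=\min\{\phi'(x_1),\phi'(y_1)\}$. Since $|\rd_1\zeta|\le C/\ell$,
\begin{equation}\label{minw}
\phi'(x_1)\le2m(x,y)+C\ell^{-3}|x-y|^2\one_S(x).
\end{equation}
By \eqref{kdef}, the last term contributes at most $Ce\ell^{-3}$ to \eqref{f1}. With $\om^s=\om\one_{\{\phi'>s\}}$, the layer-cake formula and \eqref{basic1} give
\begin{equation}\label{cake}
\iint mk\,\om(x)\om(y)=\int_0^\infty\!\!\iint k\,\om^s(x)\om^s(y)\,ds\le Ce\int_0^\infty\nrm{\om^s}_*\,ds=CeP .
\end{equation}
This proves \eqref{f1}.

The left side of \eqref{f2} is at most $\ell^{-1}e\nrm{\zeta u}_2(\nrm{\zeta G\om}_\infty+\nrm{\cH(\zeta\om)}_\infty)$. Lemma~\ref{weighted} bounds this by $C\ell^{-1}e(\ell P+\ell^{-2})$.

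Finally, let $\tilde u=u[\om\one_S]$. On $\supp\phi'$, \eqref{far} gives $|u-\tilde u|\le C\ell^{-2}\le v/4$, and hence $|u|\le v/2+|\tilde u|^2/v$. Now \eqref{f3} follows from $\beta\le A^2$ and Lemma~\ref{weighted} with $g=\om\one_S$.
\end{proof}

\subsection{Balance laws for one piece}
Define
\[
F_i=\frac1{2\lambda_i}\Big(\int\chi_i\beta(\om)-\nrm{W_i}_2^2\Big)+V_i(\mu_i-\bar\mu_i)-\big(E[\chi_i\om]-E[W_i]\big).
\]

\begin{lemma}\label{balance}
Under \eqref{B} with $\eps_0$ small,
\begin{gather}
\Big|\dot\mu_i-\sum_{j\ne i}\frac{2\bar\mu_i\bar\mu_j}{\pi(p_i-p_j)^3}\Big|\le C(P_{i-1}+P_i+\eta d^{-3}),\label{dmu}\\
\dot F_i\le-c(P_i+Q_i)+C(P_{i-1}+Q_{i-1})+C\eta d^{-3}.\label{dF}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{laws} with $\chi=\chi_i$ and $b=\beta$. Call a term \emph{negligible} if it is
\[
O\big(\eps_0(P_{i-1}+P_i)+\eta d^{-3}\big).
\]
Since $e_j\le\min\{\eps_0,\eta\}$, the quantity $e_j(P_j+\ell_j^{-3})$ is negligible for $j=i-1,i$.

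\smallskip\noindent\emph{Terms containing $D_t\chi$.}
We have $0\le G(\chi\om)\le G\om$. By \eqref{kdef}, \eqref{f1} and \eqref{f2}, the terms $\int u_1\rd_1\chi\,x_2\om$ and $\int D_t\chi\,\om G(\chi\om)$ are negligible. The term $\int\rd_t\chi\,x_2\om$ is $O(P_{i-1}+P_i)$. By \eqref{phit} and \eqref{f3}, up to negligible terms,
\[
\frac1{2\lambda_i}\int D_t\chi\,\beta(\om)+V_i\int\rd_t\chi\,x_2\om\le-\frac v{4\lambda_i}Q_i-vV_iP_i+C(P_{i-1}+Q_{i-1}).
\]

\smallskip\noindent\emph{Splitting the commutator.}
For each of the two borders, write
\[
\phi(y_1)-\phi(x_1)=\ell^{-1}(y_1-x_1)\zeta(x_1)\zeta(y_1)+r(x_1,y_1).
\]
In the rescaled variables, $r$ is smooth and bounded with all its derivatives. By Taylor's formula it vanishes to third order on the diagonal. Hence
\begin{equation}\label{rbound}
|r|\le C\min\{1,|x_1-y_1|/\ell\}^3,\qquad|\rd_{x_1}r|\le C|x_1-y_1|^2\ell^{-3}.
\end{equation}
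Since $\cC[g](x)=\int\nb_xG(x,y)(\chi(y_1)-\chi(x_1))g(y)\,dy$, we get $\cC=\cC^{\phi_i}-\cC^{\phi_{i-1}}+Y$, where
\[
\cC^\phi[g]=\frac{\zeta(x_1)}\ell\int(y_1-x_1)\nb_xG\;\zeta(y_1)g(y)\,dy,\qquad Y[g]=\int\nb_xG\;(r_i-r_{i-1})\,g(y)\,dy .
\]
By \eqref{ker}, $|\cC^\phi[\om]|\le\ell^{-1}\zeta\cH(\zeta\om)$. By \eqref{kdef} and $2\ell^{-1}\zeta(x_1)\zeta(y_1)\le\phi'(x_1)+\phi'(y_1)$, the integral $\int\om|\cC^\phi_1[\om]|$ is bounded by a multiple of the left side of \eqref{f1}. So the terms $\cC^\phi$ contribute negligibly to \eqref{lawmu} and \eqref{lawE}.

\smallskip\noindent\emph{The smooth part.}
By \eqref{ker} and \eqref{rbound},
\[
|Y[g]|\le Cd^{-2}\nrm g_*,\qquad|\nb Y[g]|+|\nb(\chi Y[g])|\le Cd^{-3}\nrm g_* .
\]
Moreover $Y_1[g]=0$ on $\{x_2=0\}$, so $|Y_1[g]|\le Cd^{-3}x_2\nrm g_*$. The terms that remain in \eqref{lawmu} and \eqref{lawE} are $T_2[\om]$ and $T_3[\om]$, where
\[
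T_2[g]=\frac12\int g\,Y_1[g],\qquad T_3[g]=\int g\,u[g]\cdot\chi Y[g].
\]
By the preceding bounds and \eqref{stress}, these come from multilinear forms on $X$ of norm $O(d^{-3})$. Replacing $\om$ by $W_p$ therefore costs $O(\eta d^{-3})$.

Both functions $\zeta$ vanish on $\supp W_p$. Hence $Y[W_p]=\cC[W_p]=\nb GW_i-\chi\nb GW_p$, and
\[
T_2[W_p]=\int W_i\,u_2[W_p],\qquad T_3[W_p]=\int W_i\,u[W_p]\cdot\nb GW_i .
\]
By \eqref{lambeq},
\[
T_3[W_p]-V_iT_2[W_p]=\frac1{2\lambda_i}\int u[W_p]\cdot\nb(W_i^2)=0 .
\]
This proves \eqref{dF}.

It remains to compute $T_2[W_p]$. We have $\int W_iu_2[W_i]=0$. For $j\ne i$, the function $u_2[W_j]$ is harmonic and odd in $x_2$ on the full disk containing $B_i$, while $W_i$ contains only the mode $\sin\theta$. So, by \eqref{lambeq},
\[
\int W_i\,u_2[W_j]=\bar\mu_i\,\rd_2u_2[W_j](p_i\bfe)=\frac{2\bar\mu_i\bar\mu_j}{\pi(p_i-p_j)^3}.
\]
This proves \eqref{dmu}.
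\end{proof}

\subsection{The Lyapunov functional}

\begin{proposition}\label{lyap}
Assume \eqref{B} on $[0,T]$, and let $\alpha\ge0$ satisfy
\begin{equation}\label{alpha}
\sum_i\Big(F_i(0)_++|\mu_i(0)-\bar\mu_i|^2\Big)+\sup_{[0,T]}\int\phi_N\big(\om^2-\beta(\om)\big)\le\alpha^2 .
\end{equation}
If $\alpha+\Lambda(T)$ is sufficiently small, then on $[0,T]$
\[
\cN(t)^2+I(t)\le C\Big(\alpha^2+\Lambda(t)^2+\int_0^t\eta\,d^{-3}\Big).
\]
\end{proposition}

\begin{proof}
For a small constant $\tau>0$, \eqref{dF} gives
\[
\frac d{dt}\sum_i\tau^iF_i\le-c\sum_i(P_i+Q_i)+C\eta d^{-3}.
\]
Since $\chi_i^2\om^2\le\chi_i\beta(\om)+\phi_N(\om^2-\beta(\om))$, Lemma~\ref{coerc} applied to each $\chi_i\om$ gives
\[
\sum_i\tau^iF_i\ge c\cN^2-C\alpha^2-C\sum_i|\mu_i-\bar\mu_i|^2 .
\]
By \eqref{dmu} and $\eta\le C$, we have $|\mu_i-\bar\mu_i|\le\alpha+C\Lambda+CI$. Therefore
\[
\cN^2+I\le C\Big(\alpha^2+\Lambda^2+\int_0^t\eta d^{-3}\Big)+C_2I^2 .
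\]
The first term on the right is small, and $I$ is continuous with $I(0)=0$. So $I$ never reaches $1/(2C_2)$, and the last term can be absorbed.
\end{proof}

\section{Closing the Bootstrap for Finite Trains}\label{s5}

In this section and the next, $\phi_N=1$. We call $b\in C^\infty([0,\infty))$ \emph{admissible} if $b(0)=b'(0)=0$ and $b'(s)=0$ for large $s$.

\begin{proposition}\label{key}
There is $c_0=c_0(N,M)>0$ with the following property, for any order of the speeds. Suppose that $\delta=\bd(\om_0,\bar p)\le c_0$ and $\bar p_i-\bar p_{i+1}\ge1/c_0$ for all $i$. Then $p(t)$ exists and \eqref{B} holds until $\Lambda$ reaches $c_0$, and for all time if it never does. On this interval,
\begin{gather}
\bd(\om,p)+\cN+I^{1/2}\le C(\delta+\Lambda),\qquad d^{-2}\le d(0)^{-2}+C\Lambda,\label{k1}\\
\mu_i-\bar\mu_i=\sum_{j\ne i}\int_0^t\frac{2\bar\mu_i\bar\mu_j}{\pi(p_i-p_j)^3}+O(\delta+\Lambda^2),\label{k2}\\
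\int\chi_ib(\om)=\int b(W_i)+O_b(\delta+\Lambda^2)\qquad\text{for admissible }b,\label{k3}\\
\dist(\om(t),\cO)\ge c\Lambda-C\delta.\label{k4}
\end{gather}
\end{proposition}

\begin{proof}
We have $\om-W_p=\sum_iw_i$. On $\supp\chi_i$, the weight $h_i$ is comparable to the weight in the definition of $\bd$. Hence $e_j\le\eta\le\bd(\om,p)\le C\cN$. Initially $\cN\le C\delta^{1/2}$, so \eqref{B} holds strictly.

We check \eqref{alpha} with $\alpha=C\delta$. Clearly $|\mu_i(0)-\bar\mu_i|\le\delta$. Use \eqref{expand} for $\chi_i\om_0$ around the dipole centered at $\bar p_i$. Together with $\int\chi_i(1-\chi_i)\om_0^2\le\delta^2$, it gives $F_i(0)\le C\delta^2$. Where $\om_0>A$ we have $\om_0\le2(\om_0-W_{\bar p})$. So the conserved quantity $\int(\om^2-\beta(\om))$ is at most $4\delta^2$.

While \eqref{B} holds and $\Lambda\le c_0$, Proposition~\ref{lyap} now gives
\[
\sup_{[0,t]}\cN^2+I(t)\le C\Big(\delta^2+\Lambda(t)^2+\Lambda(t)\sup_{[0,t]}\cN\Big).
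\]
This proves the first part of \eqref{k1}. The second follows from $|\dot d|\le C$. For small $c_0$ these bounds strictly improve \eqref{B}, and the assertion on the time interval follows by continuity.

Integrating \eqref{dmu} gives \eqref{k2}. An admissible $b$ satisfies $|b|\le C_b\beta$. By \eqref{lawb} and \eqref{f3}, the integral $\int\chi_ib(\om)$ changes by at most $C_b(I+\int_0^t\eta d^{-3})$. Its initial value is $\int b(W_i)+O_b(\delta)$. This gives \eqref{k3}.

To prove \eqref{k4}, sum \eqref{k2} over $i\le n$. The terms with $j\le n$ cancel, and the others are positive. Summing also over $n<N$, we get
\begin{equation}\label{transfer}
\sum_i|\mu_i-\bar\mu_i|\ge c\Lambda-C(\delta+\Lambda^2).
\end{equation}
Let $q\in\R^N$ and $\eta'=\nrm{\om-W_q}_X$. We may assume $\eta'\le\eta$, so that $\nrm{W_q-W_p}_X$ is small. Then each $B_i$ meets a dipole of $W_q$, and these $N$ dipoles are distinct because the $B_i$ are far apart. Thus $\chi_iW_q$ is a single Lamb dipole, with some parameters $V',R'$.

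Apply \eqref{k3} with admissible functions equal to $s^2$ and $s^3$ on $[0,A]$. The integrals of $(\om^{V,R})^2$ and $(\om^{V,R})^3$ are constant multiples of $V^2$ and $V^3/R$. Hence
\[
|V'-V_i|+|R'-R_i|\le C(\eta'+\delta+\Lambda^2).
\]
Since $|\mu_i-\pi V'R'^2|\le\eta'$, the same bound holds for $|\mu_i-\bar\mu_i|$. Comparison with \eqref{transfer} gives \eqref{k4}, if $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $D_i=\bar p_i-\bar p_{i+1}$ and $\Delta_i=V_i-V_{i+1}$. Since $\Delta_i\le M$, the hypothesis makes $\delta$, $\gamma$ and $D_i^{-2}\le M\gamma$ as small as we wish. So Proposition~\ref{key} applies, and $5\gamma<c_0$.

While $\Lambda\le5\gamma$, Lemma~\ref{speed} and \eqref{k1} give $|\dot p_i-V_i|\le C(\delta+\gamma)\le\frac14\min_j\Delta_j$. Consequently
\[
\tfrac12(D_i+\Delta_it)\le\ell_i(t)\le2(D_i+\Delta_it),\qquad\Lambda(t)\le\sum_i\int_0^t\ell_i^{-3}\le4\gamma .
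\]
Thus $\Lambda\le4\gamma$ for all time, and \eqref{mainest} follows. The upper bound on $\ell_i$ gives $\Lambda(\infty)\ge\gamma/(16N)$, so the last assertion follows from \eqref{k4}.
\end{proof}

\section{The Escape Threshold}\label{s6}

\subsection{An effective mass}
We use the notation of \S\ref{s2} for one dipole. In $B$, the velocity in the moving frame is
\[
U=u[\bar\om]-V\bfe=\lambda^{-1}(\rd_2\bar\om,-\rd_1\bar\om).
\]
Let $\cY$ be the closure in $L^2(B)$ of $\{U\cdot\nb\varphi:\varphi\in C_c^\infty(B)\}$. These are the isovortical variations of $\bar\om$ in the sense of Arnold.

The function $\bar\om$ is positive in $B$ and vanishes on $\rd B$. It has exactly one critical point in $B$, since $J_1'$ has exactly one zero in $(0,c_L)$. So each of its regular level sets is a single closed orbit of $U$. The space $\cY^\perp$ consists of the $L^2$ solutions of $U\cdot\nb g=0$, which are therefore the functions of $\bar\om$. It follows that
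\begin{equation}\label{Yperp}
\cY^\perp=\text{the closure of }\{b'(\bar\om):b\text{ admissible}\}.
\end{equation}
In particular, $1$ and $\bar\om$ belong to $\cY^\perp$, and $x_2$ does not.

Reflection in $x_1$ preserves $\cY$ and commutes with $L$. By Lemma~\ref{spec}(b), $L$ is coercive on the even part of $\cY$. By the Lax--Milgram lemma and parity, there is a unique even $f_*\in\cY$ with $Lf_*-x_2\in\cY^\perp$. It is nonzero, so
\begin{equation}\label{mL}
\ip{f_*,x_2}=\ip{Lf_*,f_*}=:m_LR^2>0 .
\end{equation}
By scaling, $m_L$ does not depend on $V$ or $R$.

\begin{lemma}\label{normal}
In the setting of Proposition~\ref{key}, for each $\nu\in(0,1)$ there are $C^1$ functions $\tilde p_i$ such that $|\tilde p_i-p_i|\le C_\nu(\delta+\Lambda)$ and
\[
\Big|\frac{d\tilde p_i}{dt}-V_i+\frac{\mu_i-\bar\mu_i}{m_LR_i^2}\Big|\le C\nu\Lambda+C_\nu\big(\delta+d^{-2}+\Lambda^{4/3}\big).
\]
\end{lemma}

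\begin{proof}
Use coordinates centered at $p_i(t)\bfe$, and write $w=w_i\one_B$ and $a=\dot p_i-V_i$. By the definition of $\cY$ and \eqref{Yperp}, there are $\varphi\in C_c^\infty(B)$ and an admissible $b$ with
\begin{equation}\label{approx}
\nrm{\lambda U\cdot\nb\varphi-f_*}_{L^2(B)}+\nrm{Lf_*-x_2-b'(\bar\om)}_{L^2(B)}\le C\nu .
\end{equation}
We choose them for $V=R=1$ and rescale, so that all constants are uniform.

By \eqref{far} and \eqref{outer}, $|u[\om\one_{B^c}]|\le C_\nu(\cN^{4/3}+d^{-2})$ on $\supp\varphi$. Also $|a|\le C(\cN+d^{-2})$ and $\int\bar\om\,U\cdot\nb\varphi=0$. Hence
\begin{align*}
\frac d{dt}\ip{w,\varphi}&=\int\om\,(u-\dot p_i\bfe)\cdot\nb\varphi\\
&=\int w\,U\cdot\nb\varphi+\int\bar\om\,(u[w]-a\bfe)\cdot\nb\varphi+O_\nu(\cN^{4/3}+d^{-2}).
\end{align*}
The field $u[w]-a\bfe$ has stream function $Gw-ax_2$. Integrating by parts, the second integral equals $-\lambda\int(Gw-ax_2)\,U\cdot\nb\varphi$. So the two integrals add up to $\ip{Lw+ax_2,\lambda U\cdot\nb\varphi}$. By \eqref{approx} and \eqref{mL}, this equals
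\[
m_LR_i^2\,a+\ip{w,x_2}+\ip{w,b'(\bar\om)}+O\big(\nu(\cN+d^{-2})\big).
\]
By \eqref{outer}, $\ip{w,x_2}=\mu_i-\bar\mu_i+O(\cN^{4/3})$. By Taylor's formula and \eqref{k3},
\[
\ip{w,b'(\bar\om)}=\int\chi_ib(\om)-\int b(W_i)+O_\nu(\eta^2)=O_\nu(\delta+\Lambda^2).
\]
In view of \eqref{k1}, the function $\tilde p_i=p_i-\ip{w,\varphi}/(m_LR_i^2)$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $N=2$, $\Delta=V_1-V_2$ and $\tilde d=\tilde p_1-\tilde p_2$. By \eqref{k2}, both $\mu_1-\bar\mu_1$ and $\bar\mu_2-\mu_2$ equal $\frac2\pi\bar\mu_1\bar\mu_2\Lambda+O(\delta+\Lambda^2)$. Moreover
\[
\frac{2\bar\mu_1\bar\mu_2}{\pi m_L}\big(R_1^{-2}+R_2^{-2}\big)=\Theta^2 .
\]
So Lemma~\ref{normal} gives
\[
\big|\dot{\tilde d}-\Delta+\Theta^2\Lambda\big|\le C\nu\Lambda+C_\nu(\delta+d^{-2}+\Lambda^{4/3}).
\]

Choose $\Lambda_\nu\in(0,c_0)$ small in terms of $\nu$ and $C_\nu$. Assume $D\ge1/\Lambda_\nu$ and $\delta\le\Lambda_\nu/D$, and consider the times at which $\Lambda\le\Lambda_\nu$. At these times $|d/\tilde d-1|\le\nu$. Since $\dot\Lambda=d^{-3}>0$, we may regard $z=\tilde d^{-2}$ as a function of $\Lambda$, with derivative $z'=-2(d/\tilde d)^3\dot{\tilde d}$. Thus
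\[
|z'+2\Delta-2\Theta^2\Lambda|\le C\nu(|\Delta|+\Lambda+D^{-1})+C_\nu z,\qquad z(0)=(1+O(\nu))D^{-2}.
\]
We may assume $C_\nu\Lambda_\nu\le\nu$. Gronwall's inequality first gives $z\le C(D^{-2}+|\Delta|\Lambda+\Lambda^2)$. Inserting this bound and integrating, we obtain
\begin{equation}\label{orbit}
\big|d^{-2}-(D^{-2}-2\Delta\Lambda+\Theta^2\Lambda^2)\big|\le C\nu\,(D^{-2}+|\Delta|\Lambda+\Lambda^2),
\end{equation}
with $C$ independent of $\nu$. We now fix $\nu$ small in terms of $M$ and $\sigma$, and then take $D$ large.

\smallskip\noindent\emph{Case} (i).
Here $\gamma=1/(\Delta D^2)\le1/(\Theta D)<\Lambda_\nu$. If $\Lambda$ reached $\gamma$, then \eqref{orbit} would give
\[
d^{-2}\le D^{-2}\Big(\frac{\Theta^2}{(\Theta+\sigma)^2}-1+C\nu\Big)<0 .
\]
So $\Lambda<\gamma$ for all time. Since $D^{-2}\le M\gamma$, estimate \eqref{mainest} follows from \eqref{k1} and Lemma~\ref{speed}.

\smallskip\noindent\emph{Case} (ii).
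If $\Delta>0$, then $2\Delta\Lambda\le(1-\sigma/\Theta)(D^{-2}+\Theta^2\Lambda^2)$. Hence, for either sign of $\Delta$,
\[
D^{-2}-2\Delta\Lambda+\Theta^2\Lambda^2\ge c_\sigma(D^{-2}+|\Delta|\Lambda+\Lambda^2).
\]
By \eqref{orbit}, $\dot\Lambda=d^{-3}\ge c'_\sigma(D^{-2}+\Lambda^2)^{3/2}$. Since $\int_0^\infty(D^{-2}+s^2)^{-3/2}ds=D^2$, the function $\Lambda$ reaches $\Lambda_\nu$ at a time $t\le D^2/c'_\sigma$. At that time \eqref{k4} gives $\dist(\om(t),\cO)\ge c\Lambda_\nu/2$.

\smallskip\noindent\emph{Longer trains.}
Suppose that the $j$-th gap is $D$ and the others are at least $D^3$. The speeds $\dot p_i$ are bounded. So for $t\le D^{5/2}$ we have $d=\ell_j$, and the other gaps exceed $D^3/2$. The other dipoles then contribute $O(D^{-6})$ to \eqref{k2} for $i=j,j+1$. The proof of (ii) applies with $\delta+D^{-6}$ in place of $\delta$, because $D^2/c'_\sigma<D^{5/2}$ for large $D$. \qed

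\section{Separating a Train from Its Tail}\label{s7}

\subsection{A speed limit for impulse}
For $g\in X$, put
\[
\mathcal V[g]=\iint\Big(x_2\rd_{x_2}G-\frac12(x_1-y_1)\rd_{x_1}G\Big)g(x)g(y).
\]

\begin{lemma}\label{virial}
For $0\le g\in X$, $\mathcal V[g]\le\frac{25\sqrt2}{24}C_L\nrm g_2\nrm g_*$.
\end{lemma}

\begin{proof}
Let $g_\tau(x)=g(\tau x_1,x_2/\tau)$. Change variables in the double integral for $E[g_\tau]$ and differentiate, which \eqref{kdef} and \eqref{basic1} justify. This shows that $\mathcal V[g]=\frac d{d\tau}E[g_\tau]$ at $\tau=1$. If $\hat g$ is the suitably normalized Fourier transform of the odd extension of $g$, then
\[
E[g_\tau]=\int_{\R^2}\frac{|\hat g|^2\,d\xi}{\tau^2\xi_1^2+\tau^{-2}\xi_2^2},\qquad\text{so}\qquad\mathcal V[g]=2\int_{\R^2}\frac{\xi_2^2-\xi_1^2}{|\xi|^4}|\hat g|^2\,d\xi .
\]
The identity $25|\xi|^4-24(\xi_2^2-\xi_1^2)(4\xi_1^2+\xi_2^2)=(11\xi_1^2-\xi_2^2)^2$ gives $\mathcal V[g]\le\frac{25}{24}E[g_{\sqrt2}]$. Now apply \eqref{sharp}, noting that $\nrm{g_\tau}_2=\nrm g_2$ and $\nrm{g_\tau}_*=\tau\nrm g_*$.
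\end{proof}

\subsection{Finitely many dipoles in front of a slow remainder}
The next proposition is in the spirit of \cite[Theorem B]{AJY}. There one dipole is separated from a remainder whose velocity is bounded pointwise under all rearrangements. Here the speed condition involves only the enstrophy of the remainder.

\begin{proposition}\label{tail}
Fix $1\le N<\infty$, speeds $V_1>\dots>V_N>0$, radii $R_i>0$, and $0\le\rho_0\in X$ with $C_L\nrm{\rho_0}_2\le\frac23V_N$. For every $\eps>0$ there is $D>0$ with the following property. Let $\bar p_i-\bar p_{i+1}\ge D$ for $i<N$. Let $\rho\geq0$ have the same distribution function and impulse as $\rho_0$, and vanish for $x_1>\bar p_N-D$. If $\nrm{\om_0-W_{\bar p}-\rho}_X\le1/D$, then there is a $C^1$ curve $p$ such that, for all $t\ge0$ and $i\le N$,
\[
\nrm{\om(t)-W_i}_{L^2(B_i)}+|p_i(0)-\bar p_i|+|\dot p_i(t)-V_i|\le\eps,\qquad\nrm{\om(t)-W_{p(t)}}_X\le\nrm{\rho_0}_X+\eps .
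\]
\end{proposition}

\begin{proof}
Constants may now depend on the fixed speeds, radii and $\rho_0$. We write $o(1)$ for quantities that tend to zero as $D\to\infty$, uniformly in the data and in time. Define
\[
p_{N+1}=\bar p_N-D/2+0.995\,V_Nt,\qquad p_{N+2}=\bar p_N-D+0.99\,V_Nt .
\]
Let $\phi_N$ be the border between $p_{N+1}$ and $p_N$. Let $\phi$, with quantities $\ell,S,P,Q$, be the border between $p_{N+2}$ and $p_{N+1}$. The latter does not enter \eqref{B}.

For large $D$, \eqref{B} holds strictly at $t=0$. Assume that it holds on $[0,T]$. If $\eps_0$ is small, Lemma~\ref{speed} gives $d\ge c(D+t)$, and so $\Lambda\le CD^{-2}$. To close the bootstrap, it suffices to show that $\cN+e_N=o(1)$, since $e_i\le C\cN$ for $i<N$.

The datum $\om_0$ is within $1/D$ in $L^2$ of a function with a fixed distribution. By conservation of the distribution function,
\begin{equation}\label{UI}
\int_{\{\om(t)>A'\}}\om(t)^2\longrightarrow0\qquad\text{as }\min\{A',D\}\to\infty,\ \text{ uniformly in }t .
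\end{equation}

\smallskip\noindent\emph{Step 1: large values of the vorticity.}
Let $f=(\om-A)_+$, so that $\nrm f_{L^1}\le C$. By \eqref{far}, on $\supp\phi_N'$ we have
\[
|u-u[f\one_{S_N}]|\le Ce_N^{1/3}+Cd^{-2}\le v/2 .
\]
Use \eqref{minw} and the layer-cake argument of \eqref{cake}, now with the Hardy--Littlewood--Sobolev bound $\iint|x-y|^{-1}g(x)g(y)\le C\nrm g_{L^1}\nrm g_2$. This gives
\[
\int\phi_N'f\,|u[f\one_{S_N}]|\le Ce_N\int\phi_N'f+Cd^{-3}\nrm f_{L^1}\nrm f_* .
\]
For small $\eps_0$, \eqref{lawb} and \eqref{phit} yield $\frac d{dt}\int\phi_Nf\le Cd^{-3}$. Initially $\int\phi_Nf\le CD^{-2}$, so this bound persists. Since $\om^2-\beta(\om)=f\,(\om+A)$, \eqref{UI} gives
\[
\int\phi_N(\om^2-\beta(\om))\le(D+A)\int\phi_Nf+\int_{\{\om>D\}}\om^2=o(1).
\]

\smallskip\noindent\emph{Step 2: the dipoles.}
Now \eqref{alpha} holds with $\alpha=o(1)$. Since $\eta\le C$, Proposition~\ref{lyap} gives $\cN=o(1)$. Let $\Omega=\bigcup_iB_i$. By conservation of enstrophy and impulse,
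\begin{equation}\label{rest}
\nrm{(\om-W_p)\one_\Omega}_X=o(1),\qquad\nrm{\om\one_{\Omega^c}}_2=\nrm{\rho_0}_2+o(1),\qquad\nrm{\om\one_{\Omega^c}}_*=\nrm{\rho_0}_*+o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the remainder stays behind.}
By \eqref{lawmu},
\[
\frac d{dt}\mu[\phi\om]\le-0.99\,V_NP+\iint\Big(\phi'(x_1)x_2\rd_{x_2}G+\frac12(\phi(y_1)-\phi(x_1))\rd_{x_1}G\Big)\om(x)\om(y).
\]
Let $m$ and $\om^s$ be as in the proof of Lemma~\ref{flux}. For $\nu\in(0,1)$ and any $z$ between $x_1$ and $y_1$, the Lipschitz bound on $\zeta$ gives
\[
|\phi'(z)-m|\le\nu m+C_\nu\ell^{-3}|x-y|^2 .
\]
We may thus replace both $\phi'(x_1)$ and the difference quotient of $\phi$ by $m$. By \eqref{kdef} and \eqref{cake}, the double integral is at most
\[
\int_0^\infty\mathcal V[\om^s]\,ds+C\nu P+C_\nu\ell^{-3}\le\Big(\frac{25\sqrt2}{36}V_N+o(1)+C\nu\Big)P+C_\nu\ell^{-3}.
\]
Here we used Lemma~\ref{virial}, \eqref{rest} and $S\subset\Omega^c$. Since $25\sqrt2/36<0.983$, a small choice of $\nu$ gives $\frac d{dt}\mu[\phi\om]\le-cP+C\ell^{-3}$. Initially $\phi\rho=0$, so
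\[
\mu[\phi\om(t)]+c\int_0^tP\le\mu[W_p]+o(1).
\]
The sets $\Omega$ and $S_N$ are disjoint, and $\phi=1$ on both. By \eqref{rest}, it follows that
\[
\nrm{\om\one_{S_N}}_*+\int_0^tP=o(1).
\]

Next, \eqref{lawb}, \eqref{phit} and \eqref{f3} give $\frac d{dt}\int\phi\,\beta(\om)\le C(P+\ell^{-3})$. Hence $\int\phi\,\beta(\om)\le\nrm{W_p}_2^2+o(1)$, and \eqref{rest} gives $\int_{S_N}\beta(\om)=o(1)$. For $A'\ge A$ we have $\om^2\le(A'/A)^2\beta(\om)$ on $\{\om\le A'\}$. So \eqref{UI} yields $\nrm{\om\one_{S_N}}_2=o(1)$, and therefore $e_N=o(1)$.

For large $D$, \eqref{B} is thus strictly improved, and it holds for all time. The conclusions follow from \eqref{rest} and Lemma~\ref{speed}.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
By \eqref{lac}, $\sum V_i^2<\infty$. For each $n$, let $\rho=\sum_{i>n}\om^{V_i,R_i}(\cdot-\bar p_i\bfe)$. The supports of the summands are disjoint. So the distribution function and the impulse of $\rho$ do not depend on $\bar p$, and
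\[
C_L\nrm\rho_2=\Big(\sum_{i>n}V_i^2\Big)^{1/2},\qquad\nrm\rho_*=\pi\sum_{i>n}V_iR_i^2 .
\]
Choose $n$ satisfying \eqref{lac} and so large that $\nrm\rho_X\le\eps/3$. Proposition~\ref{tail}, applied to the first $n$ dipoles with $\eps/3$ in place of $\eps$, provides $D$ and $p_1,\dots,p_n$.

For $i>n$, set $p_i(t)=\bar p_i+V_it$. These dipoles remain disjoint from each other, so their sum has norm $\nrm\rho_X$ at all times. By the triangle inequality,
\[
\nrm{\om(t)-W_{p(t)}}_X\le2\nrm\rho_X+\eps/3\le\eps .
\]
This completes the proof. \qed

\end{document}
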